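\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{TheoremLetter}{Theorem}
\renewcommand{\theTheoremLetter}{\Alph{TheoremLetter}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\vf}{\mathbf{f}}
\newcommand{\vh}{\mathbf{h}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\pp}{{p(\cdot)}}
\newcommand{\cpp}{{p'(\cdot)}}
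\newcommand{\op}{\mathrm{op}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\avg}[1]{\langle #1\rangle}

\begin{document}

\title[A short proof of matrix-weighted bounds]{A short proof of the matrix-weighted bounds in variable Lebesgue spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Nieraeth and Penrod that, for log-H\"older exponents, the matrix $\calA_\pp$ condition characterizes the boundedness of Calder\'on-Zygmund operators and of the Christ-Goldberg maximal operator. We estimate sparse operators directly by a hole-filling argument, without reverse H\"older inequalities, reducing matrices, or auxiliary maximal operators.

The proof bounds the operator norms by an explicit power of the weight characteristic. For singular integrals and constant exponents this power is the optimal one.
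\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give an elementary proof of the main theorem of Nieraeth and Penrod \cite{NP25} on matrix weights in variable Lebesgue spaces. We first recall where this theorem comes from. The basic definitions are collected in Section~\ref{sec:prelim}.

For a constant exponent $1<p<\infty$, the scalar weights for which the Hardy-Littlewood maximal operator and the Hilbert transform are bounded were identified by Muckenhoupt \cite{Mu72} and by Hunt, Muckenhoupt, and Wheeden \cite{HMW73}. For a variable exponent, Diening \cite{Di04} and Cruz-Uribe, Fiorenza, and Neugebauer \cite{CFN03} established the unweighted maximal inequality under log-H\"older continuity, and the admissible weights were then characterized in \cite{CDH11,CFN12}. Gon\c{c}alves, Oikari, and Roberts \cite{GOR26} have recently found a scalar characterization that needs no continuity of the exponent.

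The matrix theory for constant exponents is due to Nazarov, Treil, and Volberg \cite{NT96,TV97,Vo97}. Let $\F$ be $\R$ or $\C$. A \emph{matrix weight} is a locally integrable function $W$ on $\R^n$ whose values are Hermitian positive definite $d\times d$ matrices over $\F$. Christ and Goldberg \cite{CG01,Go03} associated to it the maximal operator
\[
M_W\vf(x):=\sup_{Q\ni x}\frac1{|Q|}\int_Q|W(x)W^{-1}(y)\vf(y)|\dd y.
\]
The two theories were joined by Cruz-Uribe and Penrod \cite{CP24a}. They considered the space $L^\pp_W(\R^n;\F^d)$ with norm $\|W\vh\|_\pp$, and the class $\calA_\pp$ of matrix weights for which
\[
[W]_{\calA_\pp}:=\sup_Q\frac1{|Q|}\Big\|\big\||W(x)W^{-1}(y)|_\op\chi_Q(y)\big\|_{L^\cpp_y}\chi_Q(x)\Big\|_{L^\pp_x}<\infty.
\]

By a \emph{Calder\'on-Zygmund operator} we mean a linear operator $T$, bounded on $L^q(\R^n)$ for some (equivalently, all) $1<q<\infty$, such that $Tf(x)=\int K(x,y)f(y)\dd y$ for a.e.\ $x$ outside the support of a compactly supported $f$. Here $|K(x,y)|\leq C|x-y|^{-n}$ and
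\[
|K(x,y)-K(z,y)|+|K(y,x)-K(y,z)|\leq\omega\Big(\frac{|x-z|}{|x-y|}\Big)\frac1{|x-y|^n}
\]
for $|x-y|\geq2|x-z|>0$, where $\omega$ is increasing and subadditive with $\int_0^1\omega(t)\frac{\mathrm{d}t}{t}<\infty$; see also Remark~\ref{rem:kernel}. We write $\widetilde T$ for the componentwise action of $T$ on $\F^d$-valued functions. As usual, boundedness of $\widetilde T$ on $L^\pp_W(\R^n;\F^d)$ refers to the norm inequality on the dense subspace of bounded functions with compact support.

\begin{TheoremLetter}[Nieraeth-Penrod {\cite[Theorem~A]{NP25}}]\label{thm:A}
Suppose that $\pp\in LH(\R^n)$ with $1<p_-\leq p_+<\infty$. For a matrix weight $W$ with $|W^{-1}|_\op\in L^\cpp_\loc(\R^n)$, the following conditions are equivalent:
\begin{enumerate}[(i)]
\item\label{it:1} $\widetilde T$ is bounded on $L^\pp_W(\R^n;\F^d)$ for every Calder\'on-Zygmund operator $T$;
\item\label{it:2} $M_W$ is bounded from $L^\pp(\R^n;\F^d)$ to $L^\pp(\R^n)$;
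\item\label{it:3} $W\in\calA_\pp$.
\end{enumerate}
\end{TheoremLetter}

The hard part is the sufficiency of \ref{it:3}. The proof in \cite{NP25}, which is the only one we know of, first bounds an auxiliary maximal operator built from reducing matrices. That step rests on two substantial theorems: the reverse H\"older inequality for $\calA_\pp$ weights of \cite{CP24b}, and the boundedness of the maximal operator formed with variable exponent averages \cite[Theorem~7.3.27]{DHHR11}. The bound is then transferred to a second auxiliary operator, and from there to spaces of convex-set valued functions, following \cite{KN24,Ni24b}.

We replace all of this by a direct estimate for the scalar positive operators
\[
A_Qf(x):=\frac{\chi_Q(x)}{|Q|}\int_Qk(x,y)f(y)\dd y,\qquad k(x,y):=|W(x)W^{-1}(y)|_\op.
\]

\begin{TheoremLetter}\label{thm:B}
Suppose that $\pp\in LH(\R^n)$ with $1<p_-\leq p_+<\infty$, and that $W\in\calA_\pp$. For every $\eta$-sparse family $\calS$ and every measurable $f\geq0$,
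\[
\Big\|\sum_{Q\in\calS}A_Qf\Big\|_\pp\leq C\,[W]_{\calA_\pp}^{\,p_++\frac1{p_--1}}\|f\|_\pp,
\]
where $C$ depends only on $n$, $\eta$, $p_-$, $p_+$, and the log-H\"older constants of $\pp$.
\end{TheoremLetter}

The operators in Theorem~\ref{thm:A} inherit this power of $[W]_{\calA_\pp}$. For constant $p$ it equals $[W^p]_{A_p}^{1+\frac1{p-1}-\frac1p}$ in the classical normalization. This is the bound of Cruz-Uribe, Isralowitz, and Moen \cite{CIM18}, which is optimal for the Hilbert transform by \cite{DPTV24} for $p=2$ and by \cite{JQWX26} for all $p$.

To prove Theorem~\ref{thm:B} we cut each cube of $\calS$ into layers, according to the number of smaller cubes of $\calS$ that cover a point. Layers of a given depth have bounded overlap, so they can be summed by Young's inequality (Lemma~\ref{lem:sum}). This is the only use of log-H\"older continuity. The norm of $k$ on the layers decays geometrically with the depth (Lemma~\ref{lem:decay}). This follows by hole-filling from the inequality
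\begin{equation}\label{eq:submult}
k(x,y)\leq k(x,z)k(z,y),
\end{equation}
which is why matrices are no harder than scalars here.

These steps have scalar precedents. For disjoint cubes, Lemma~\ref{lem:sum} is Berezhnoi's property $\mathcal G$, known for log-H\"older exponents \cite[Section~7.3]{DHHR11}, and Lemma~\ref{lem:disjoint} is its standard consequence; see \cite{Be99,Ni24a}. Error terms that are summable over a sparse family are used in \cite{Le17,GOR26}. The idea of obtaining geometric decay over generations of cubes from the concavity of the norm appears in Lerner, Lorist, and Ombrosi \cite[Proposition~4.5]{LLO22} and in Lerner \cite[Lemma~3.1]{Le26}. Lerner's lemma takes the maximal inequality as a hypothesis. Our observations are that averages over disjoint cubes are enough for this decay, that \eqref{eq:submult} gives it in both variables of $k$, and that Lemma~\ref{lem:sum} then bounds the sparse operator with no maximal inequality at all.

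Apart from textbook facts, the only result we import into the proof of Theorem~\ref{thm:A} is the convex body domination of Nazarov, Petermichl, Treil, and Volberg \cite{NPTV17}. It involves neither weights nor exponents and, as in \cite{NP25}, it is used only for \ref{it:3}$\Rightarrow$\ref{it:1}.

Section~\ref{sec:prelim} contains the definitions and the summation lemma, and Section~\ref{sec:weights} the decay lemma. In Section~\ref{sec:max} we dominate $M_W$ by sparse operators. Theorems~\ref{thm:B} and~\ref{thm:A} are proved in Section~\ref{sec:proofs}.

All cubes are half-open and axis-parallel. We write $\avg f_Q:=|Q|^{-1}\int_Qf$ and abbreviate $[W]:=[W]_{\calA_\pp}$. Constants implicit in $\lesssim$ may depend on $n$, $p_-$, $p_+$, and the log-H\"older constants. Any further dependence is shown by a subscript.

\section{Preliminaries}\label{sec:prelim}

We fix an exponent $\pp$ on $\R^n$ with infimum $p_->1$ and supremum $p_+<\infty$. We assume that $\pp\in LH(\R^n)$, that is, for some constants $C_0$, $C_\infty$, $p_\infty$,
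\begin{equation}\label{eq:LH}
|p(x)-p(y)|\leq\frac{C_0}{-\log|x-y|}\quad\text{if }|x-y|<\tfrac12,\qquad|p(x)-p_\infty|\leq\frac{C_\infty}{\log(e+|x|)}.
\end{equation}
The pointwise conjugate $\cpp$ satisfies the same assumptions, and its supremum is $(p_-)'$. The norm of $L^\pp$, for scalar or vector-valued functions, is
\[
\|f\|_\pp:=\inf\Big\{\lambda>0:\int_{\R^n}(|f(x)|/\lambda)^{p(x)}\dd x\leq1\Big\}.
\]
It satisfies the monotone convergence theorem and Fatou's lemma, and
\begin{gather}
\int_{\R^n}\big(|f(x)|/\|f\|_\pp\big)^{p(x)}\dd x=1\qquad\text{if }0<\|f\|_\pp<\infty,\label{eq:modular}\\
\|f\|_\pp\leq\sup_{\|g\|_\cpp\leq1}\int_{\R^n}|fg|\leq2\|f\|_\pp;\label{eq:dual}
\end{gather}
see \cite[Chapter~2]{CF13}. (For the first inequality in \eqref{eq:dual}, take $g=(|f|/\|f\|_\pp)^{\pp-1}$.) If $u,v\in L^\pp$ have disjoint supports, then
\begin{equation}\label{eq:lower}
\|u\|_\pp^{p_+}+\|v\|_\pp^{p_+}\leq\|u+v\|_\pp^{p_+}.
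\end{equation}
Indeed, if $\|u+v\|_\pp=1$, then \eqref{eq:modular} gives $\|u\|_\pp^{p_+}\leq\int|u|^\pp$ and $\|v\|_\pp^{p_+}\leq\int|v|^\pp$, and the two integrals add up to $1$.

A \emph{dyadic grid} is a union of partitions of $\R^n$ into cubes of side length $2^j$, one for each $j\in\Z$, in which any two cubes are nested or disjoint. By the one-third trick (see, e.g., \cite{HP13}) there are $2^n$ dyadic grids such that every cube $Q$ lies in a cube $\widehat Q$ of one of them with $|\widehat Q|\leq6^n|Q|$. A family $\calS$ of cubes is \emph{$\eta$-sparse}, where $0<\eta\leq1$, if there are pairwise disjoint measurable sets $E_Q\subseteq Q$, $Q\in\calS$, with $|E_Q|\geq\eta|Q|$.

Let $\calS$ be a finite $\eta$-sparse family in a dyadic grid. For $Q\in\calS$ and an integer $m\geq0$, put
\[
Q^m:=\{x\in Q:x\text{ lies in at least $m$ cubes }P\in\calS\text{ with }P\subsetneq Q\}.
\]
Thus $Q=Q^0\supseteq Q^1\supseteq\cdots$, and these sets are eventually empty. We note three immediate properties.
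\begin{enumerate}[(a)]
\item\label{it:a} A point $x$ lies in $Q\setminus Q^m$ exactly when $Q$ is among the $m$ smallest cubes of $\calS$ containing $x$.
\item\label{it:b} $Q^m$ is the disjoint union of the cubes $P\in\calS$ that lie $m$ generations of $\calS$ below $Q$. For these cubes, $P\cap Q^{m+s}=P^s$ for all $s\geq0$.
\item\label{it:c} $m|Q^m|\leq\sum_{P\in\calS,\,P\subsetneq Q}|P|\leq|Q|/\eta$.
\end{enumerate}

\begin{lemma}\label{lem:sum}
Let $\calS$ be a finite $\eta$-sparse family in a dyadic grid. For all integers $m,l\geq1$ and all $f\in L^\pp$, $g\in L^\cpp$,
\[
\sum_{Q\in\calS}\|f\chi_{Q\setminus Q^m}\|_\pp\|g\chi_{Q\setminus Q^l}\|_\cpp\lesssim_\eta m^{\frac1{p_-}}\,l^{1-\frac1{p_+}}\|f\|_\pp\|g\|_\cpp.
\]
\end{lemma}

\begin{proof}
Assume that $\|f\|_\pp=\|g\|_\cpp=1$, and call the two factors in the sum $a_Q$ and $b_Q$. Let $q_Q$ be the value of $\pp$ at the center of $Q$ if $|Q|<1$, and let $q_Q:=p_\infty$ if $|Q|\geq1$. Since $p_-\leq q_Q\leq p_+$, Young's inequality gives
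\[
m^{-\frac1{p_-}}a_Q\cdot l^{-(1-\frac1{p_+})}b_Q\leq\frac{a_Q^{q_Q}}m+\frac{b_Q^{q_Q'}}l.
\]
By the symmetry between $\pp$ and $\cpp$, it is enough to show that $\sum_Qa_Q^{q_Q}\lesssim_\eta m$. We discard the cubes for which $Q\setminus Q^m$ is empty, and for the others we set
\[
\varepsilon_Q:=\min\{1,|Q|\}\sup_{Q\setminus Q^m}\varphi,\qquad\varphi(x):=(e+|x|)^{-n-1}.
\]
Note that $e+|x|$ varies by at most a dimensional factor on any cube of measure at most $1$. Hence the two conditions in \eqref{eq:LH} give, for $x\in Q\setminus Q^m$,
\[
|p(x)-q_Q|\log\frac1{\varepsilon_Q}\leq|p(x)-q_Q|\Big(\log^+\frac1{|Q|}+(n+1)\log(e+|x|)\Big)\lesssim1.
\]
If $\varepsilon_Q<a_Q\leq1$, it follows from this and \eqref{eq:modular} that
\[
a_Q^{q_Q}=\int_{Q\setminus Q^m}a_Q^{q_Q-p(x)}|f(x)|^{p(x)}\dd x\lesssim\int_{Q\setminus Q^m}|f(x)|^{p(x)}\dd x.
\]
By \ref{it:a}, these integrals add up to at most $m$. For the remaining cubes $a_Q^{q_Q}\leq a_Q\leq\varepsilon_Q$, so we need only sum the $\varepsilon_Q$.

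If $|Q|<1$, then $\varepsilon_Q\lesssim_\eta\int_{E_Q}\varphi$, and these integrals add up to at most $\int\varphi\lesssim1$. If $|Q|\geq1$, then $\varepsilon_Q\leq\sup_R\varphi$ for some unit cube $R\subseteq Q$ of the grid that meets $Q\setminus Q^m$. By \ref{it:a}, $Q$ is then among the $m$ smallest cubes of $\calS$ containing $R$. So each $R$ is used at most $m$ times, and these terms add up to at most $m\sum_R\sup_R\varphi\lesssim m$.
\end{proof}

\section{\texorpdfstring{$\calA_\pp$}{Ap(.)} weights}\label{sec:weights}

In this section $W\in\calA_\pp$. For measurable sets $X,Y\subseteq\R^n$ we write
\[
\kappa(X,Y):=\Big\|\big\|k(x,y)\chi_Y(y)\big\|_{L^\cpp_y}\chi_X(x)\Big\|_{L^\pp_x},
\]
so that $\kappa(Q,Q)\leq[W]|Q|$. Since $k(x,y)\geq|W(x)|_\op/|W(y)|_\op$, H\"older's inequality \eqref{eq:dual} shows that $[W]\geq\frac12$. Applying \eqref{eq:dual} in each variable, we also get, for $f,g\geq0$,
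\begin{equation}\label{eq:twice}
\int_X\int_Yk(x,y)f(y)g(x)\dd y\dd x\leq4\kappa(X,Y)\|f\chi_Y\|_\pp\|g\chi_X\|_\cpp.
\end{equation}

\begin{lemma}\label{lem:disjoint}
If $\calP$ is a finite family of pairwise disjoint cubes in a dyadic grid and $f,g\geq0$, then
\[
\sum_{P\in\calP}\frac1{|P|}\int_P\int_Pk(x,y)f(y)g(x)\dd y\dd x\lesssim[W]\|f\|_\pp\|g\|_\cpp.
\]
\end{lemma}

\begin{proof}
Use \eqref{eq:twice} with $X=Y=P$. Then apply Lemma~\ref{lem:sum} with $m=l=1$ to the $1$-sparse family $\calP$, for which $P^1=\emptyset$.
\end{proof}

The next lemma takes the place of the reverse H\"older inequality.

\begin{lemma}\label{lem:decay}
Let $\calS$ be a finite $\eta$-sparse family in a dyadic grid. There are positive integers $N_1\lesssim_\eta[W]^{p_+}$ and $N_2\lesssim_\eta[W]^{(p_-)'}$ such that
\[
\kappa(Q^{iN_1},Q^{jN_2})\leq2^{-i-j}[W]|Q|
\]
for all $Q\in\calS$ and all integers $i,j\geq0$.
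\end{lemma}

\begin{proof}
We first find $N_1$ such that, for every measurable $w\geq0$,
\begin{equation}\label{eq:decay1}
w(x)\leq k(x,z)w(z)\text{ for all }x,z\quad\Longrightarrow\quad\|w\chi_{Q^{iN_1}}\|_\pp\leq2^{-i}\|w\chi_Q\|_\pp.
\end{equation}
We may assume that $\|w\chi_Q\|_\pp<\infty$. Let $s:=\lceil2/\eta\rceil$, let $m\geq0$, and let $\calP$ be the family of cubes in \ref{it:b} whose union is $Q^m$. For $P\in\calP$, the set $P\setminus Q^{m+s}=P\setminus P^s$ has measure at least $|P|/2$ by \ref{it:c}. Averaging the hypothesis on $w$ over $z$ in this set gives
\[
w\chi_{Q^m}\leq2\sum_{P\in\calP}A_P(w\chi_{Q^m\setminus Q^{m+s}}).
\]
By Lemma~\ref{lem:disjoint} and \eqref{eq:dual}, we obtain $\|w\chi_{Q^m}\|_\pp\leq B\|w\chi_{Q^m\setminus Q^{m+s}}\|_\pp$, where $B\geq1$ is a fixed multiple of $[W]$. Now \eqref{eq:lower} yields
\[
\|w\chi_{Q^{m+s}}\|_\pp^{p_+}\leq\|w\chi_{Q^m}\|_\pp^{p_+}-\|w\chi_{Q^m\setminus Q^{m+s}}\|_\pp^{p_+}\leq(1-B^{-p_+})\|w\chi_{Q^m}\|_\pp^{p_+}.
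\]
Iterating, we get \eqref{eq:decay1} with $N_1:=s\lceil p_+B^{p_+}\rceil$.

The only information on $k$ used here was the inequality of Lemma~\ref{lem:disjoint}, which is unchanged when we transpose $k$ and exchange $\pp$ with $\cpp$. Hence there is also an $N_2\lesssim_\eta[W]^{(p_-)'}$ such that, for every measurable $\sigma\geq0$,
\begin{equation}\label{eq:decay2}
\sigma(y)\leq\sigma(z)k(z,y)\text{ for all }y,z\quad\Longrightarrow\quad\|\sigma\chi_{Q^{jN_2}}\|_\cpp\leq2^{-j}\|\sigma\chi_Q\|_\cpp.
\end{equation}

By \eqref{eq:submult}, we can apply \eqref{eq:decay2} to $\sigma=k(x,\cdot)$ for each fixed $x$, and \eqref{eq:decay1} to $w(x)=\|k(x,\cdot)\chi_Q\|_\cpp$. Therefore
\[
\kappa(Q^{iN_1},Q^{jN_2})\leq2^{-j}\|w\chi_{Q^{iN_1}}\|_\pp\leq2^{-i-j}\|w\chi_Q\|_\pp\leq2^{-i-j}[W]|Q|.\qedhere
\]
\end{proof}

\section{Maximal operators}\label{sec:max}

The passage from $M_W$ to sparse operators is a stopping time argument. It needs one fact from linear algebra, Auerbach's lemma, which we will also use for the necessity of the $\calA_\pp$ condition.

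\begin{lemma}\label{lem:auerbach}
If a compact set $\calB$ spans a finite-dimensional space, then this space has a basis contained in $\calB$ in which all coordinates of all points of $\calB$ have modulus at most $1$.
\end{lemma}

\begin{proof}
Let $r$ be the dimension. Choose $v_1,\dots,v_r\in\calB$ maximizing $|\det(v_1,\dots,v_r)|$ and apply Cramer's rule.
\end{proof}

The following is a version of Nieraeth's \cite[Theorem~C]{Ni24b} without convex sets.

\begin{lemma}\label{lem:stop}
Let $\vh\in L^1_\loc(\R^n;\F^d)$ and let $\calF$ be a finite subset of a dyadic grid. There is a $\frac12$-sparse family $\calS\subseteq\calF$ such that every $P\in\calF$ lies in some $Q\in\calS$ with
\[
\avg{|U\vh|}_P\leq2d^2\avg{|U\vh|}_Q\qquad\text{for all $d\times d$ matrices }U.
\]
\end{lemma}

\begin{proof}
For $Q\in\calF$, let $V_Q\subseteq L^1(Q)$ be the span of the components of $\vh$. Apply Lemma~\ref{lem:auerbach} to $\{v\in V_Q:\avg{|v|}_Q\leq1\}$, and let $\Phi_Q$ be the sum of the moduli of the basis functions. Then $\avg{\Phi_Q}_Q\leq d$, and $|v|\leq\avg{|v|}_Q\Phi_Q$ for all $v\in V_Q$. Since the components of $U\vh$ belong to $V_Q$,
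\begin{equation}\label{eq:Phi}
|U\vh|\leq d\,\avg{|U\vh|}_Q\Phi_Q\qquad\text{a.e.\ on }Q.
\end{equation}

Put the maximal cubes of $\calF$ into $\calS$. Whenever $Q$ has been put into $\calS$, add the maximal cubes $P\in\calF$ with $P\subseteq Q$ and $\avg{\Phi_Q}_P>2d$. They cover at most half of $Q$, so $\calS$ is $\frac12$-sparse. Given $P\in\calF$, let $Q$ be the smallest cube of $\calS$ containing it. Then $\avg{\Phi_Q}_P\leq2d$, and we average \eqref{eq:Phi} over $P$.
\end{proof}

\section{Proof of the main results}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:B}}

We may assume that $\calS$ is a finite subset of one dyadic grid. Indeed, the one-third trick gives $A_Qf\leq6^nA_{\widehat Q}f$. As the sets $E_Q\subseteq\widehat Q$ are disjoint and $|E_Q|\geq6^{-n}\eta|\widehat Q|$, each cube $\widehat Q$ arises at most $6^n/\eta$ times, and these cubes form a $6^{-n}\eta$-sparse family. We split this family among the $2^n$ grids and use monotone convergence.

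Let $g\geq0$ with $\|g\|_\cpp\leq1$, and take $N_1$, $N_2$ from Lemma~\ref{lem:decay}. For $Q\in\calS$, the sets
\[
\big(Q^{iN_1}\setminus Q^{(i+1)N_1}\big)\times\big(Q^{jN_2}\setminus Q^{(j+1)N_2}\big),\qquad i,j\geq0,
\]
partition $Q\times Q$. Applying \eqref{eq:twice} and Lemma~\ref{lem:decay} on each of them, we find that
\[
\int_{\R^n}g\,A_Qf\leq4[W]\sum_{i,j\geq0}2^{-i-j}\|f\chi_{Q\setminus Q^{(j+1)N_2}}\|_\pp\|g\chi_{Q\setminus Q^{(i+1)N_1}}\|_\cpp.
\]
We sum over $Q$ by means of Lemma~\ref{lem:sum}:
\begin{align*}
\int_{\R^n}g\sum_{Q\in\calS}A_Qf
&\lesssim_\eta[W]\,N_2^{\frac1{p_-}}N_1^{1-\frac1{p_+}}\|f\|_\pp\sum_{i,j\geq0}\frac{(i+1)(j+1)}{2^{i+j}}\\
&\lesssim_\eta[W]^{1+\frac1{p_--1}+(p_+-1)}\|f\|_\pp.
\end{align*}
By \eqref{eq:dual}, this proves the theorem.\qed

\subsection{Proof of Theorem~\ref{thm:A}}

We use convex body domination in its original form.

\begin{theorem}[{\cite[Theorem~3.4]{NPTV17}}]\label{thm:NPTV}
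Let $T$ be a Calder\'on-Zygmund operator acting on real-valued functions. There is a constant $C=C(T,n,d)$ such that for each compactly supported $\vh\in L^1(\R^n;\R^d)$ there is a $\frac12 3^{-n}$-sparse family $\calS$ with
\[
\widetilde T\vh(x)\in C\sum_{Q\in\calS}\chi_Q(x)\big\{\avg{\phi\vh}_Q:\phi\colon Q\to[-1,1]\text{ measurable}\big\}
\]
for a.e.\ $x$, the sum being a Minkowski sum.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Throughout, $\vf\in L^\pp(\R^n;\F^d)$ and $\vh:=W^{-1}\vf$. By the hypothesis on $W^{-1}$ and \eqref{eq:dual}, $\vh$ is locally integrable. For $x\in Q$ we have
\begin{equation}\label{eq:point}
\avg{|W(x)\vh|}_Q\leq A_Q|\vf|(x).
\end{equation}

\smallskip
\ref{it:3}$\Rightarrow$\ref{it:1}. Let $\vh$ be bounded with compact support. If $\F=\C$, we treat the real and imaginary parts of $T$ separately and identify $\C^d$ with $\R^{2d}$. Applying the linear map $W(x)$ to the inclusion in Theorem~\ref{thm:NPTV} and using \eqref{eq:point}, we get $|W\widetilde T\vh|\leq C\sum_{Q\in\calS}A_Q|\vf|$ a.e. Now apply Theorem~\ref{thm:B}.

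\smallskip
\ref{it:3}$\Rightarrow$\ref{it:2}. By the one-third trick and monotone convergence, we may restrict the supremum defining $M_W\vf$ to a finite subset $\calF$ of a dyadic grid. By Lemma~\ref{lem:stop} with $U=W(x)$ and by \eqref{eq:point}, this supremum is at most $2d^2\sum_{Q\in\calS}A_Q|\vf|(x)$, and Theorem~\ref{thm:B} applies again.

\smallskip
For the converse implications we show that each of \ref{it:1} and \ref{it:2} gives a constant $C_1$ such that
\begin{equation}\label{eq:avg}
\|\chi_QW\avg{W^{-1}\vf}_Q\|_\pp\leq C_1\|\vf\|_\pp\qquad\text{for all $Q$ and }\vf,
\end{equation}
and that \eqref{eq:avg} implies \ref{it:3}. The last implication is known from \cite[Theorem~4.1]{CP24a}, but we include a proof.

\smallskip
\ref{it:2}$\Rightarrow$\eqref{eq:avg}. This holds because $\chi_Q|W\avg{W^{-1}\vf}_Q|\leq M_W\vf$.

\smallskip
\ref{it:1}$\Rightarrow$\eqref{eq:avg}. We pass through a neighboring cube, as in \cite{Go03,KN24}, and use Janson's device \cite{Ja78} of expanding the reciprocal of the kernel into characters. Let $T$ be the Riesz transform with convolution kernel $K(z)=z_1/|z|^{n+1}$, and let $L$ be the norm of $\widetilde T$ on $L^\pp_W(\R^n;\F^d)$. On the compact set $D:=\{z\in[-3,3]^n:|z_1|\geq1\}$, the function $1/K$ agrees with a function in $C_c^\infty(\R^n)$. Hence $1/K(z)=\int a(\xi)e^{i\xi\cdot z}\dd\xi$ on $D$ for some $a\in L^1(\R^n)$.

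Let $Q$ have side length $\ell$ and put $Q':=Q+(2\ell,0,\dots,0)$. If one of $x,y$ lies in $Q$ and the other in $Q'$, then $(x-y)/\ell\in D$, so by homogeneity
\[
\frac1{|Q|}=K(x-y)\int_{\R^n}a(\xi)e^{i\xi\cdot(x-y)/\ell}\dd\xi.
\]
For bounded $\vh$ and $x\in Q'$, this gives
\[
\avg\vh_Q=\int_{\R^n}a(\xi)e^{i\xi\cdot x/\ell}\,\widetilde T\big(e^{-i\xi\cdot(\cdot)/\ell}\chi_Q\vh\big)(x)\dd\xi.
\]
Multiply by $W(x)$ and use Minkowski's integral inequality, splitting the character into its real and imaginary parts if $\F=\R$. The result is $\|\chi_{Q'}W\avg\vh_Q\|_\pp\lesssim L\|W\vh\|_\pp$. The same estimate holds with $Q$ and $Q'$ exchanged. Applying that one to the function $\chi_{Q'}\avg\vh_Q$, we obtain
\[
\|\chi_QW\avg\vh_Q\|_\pp\lesssim L\|\chi_{Q'}W\avg\vh_Q\|_\pp\lesssim L^2\|W\vh\|_\pp.
\]
For unbounded $\vh$, apply this to $\vh\chi_{\{|\vh|\leq j\}}$ and let $j\to\infty$, using Fatou's lemma.

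\smallskip
\eqref{eq:avg}$\Rightarrow$\ref{it:3}. Fix $Q$ and let $\calB\subseteq\F^d$ be the closure of $\{\int_QW^{-1}\vf:\|\vf\|_\pp\leq1\}$. It is compact by the hypothesis on $W^{-1}$. It spans $\F^d$, since a vector $\vu$ orthogonal to $\calB$ satisfies $W^{-1}\vu=0$ a.e.\ on $Q$. Let $\vv_1,\dots,\vv_d\in\calB$ be the basis from Lemma~\ref{lem:auerbach}, and let $\vu_1,\dots,\vu_d$ be the dual basis, so that $\sum_i\vv_i\vu_i^*$ is the identity matrix. Then
\[
k(x,y)=\Big|\sum_{i=1}^dW(x)\vv_i\vu_i^*W^{-1}(y)\Big|_\op\leq\sum_{i=1}^d|W(x)\vv_i|\,|W^{-1}(y)\vu_i|.
\]
By \eqref{eq:avg} and Fatou's lemma, $\|\chi_QW\vv_i\|_\pp\leq C_1|Q|$. By \eqref{eq:dual} and the choice of the basis,
\[
\|\chi_QW^{-1}\vu_i\|_\cpp\leq\sup_{\|\vf\|_\pp\leq1}\Big|\vu_i^*\int_QW^{-1}\vf\Big|\leq1.
\]
Hence $[W]\leq dC_1$.
\end{proof}

We close with two remarks, neither of which is needed above.

\begin{remark}
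The auxiliary maximal inequality \cite[Theorem~B]{NP25}, from which Theorem~\ref{thm:A} was originally deduced, now becomes a corollary. It concerns $M'\vf:=\sup_Q\chi_Q\avg{|\mathcal W_QW^{-1}\vf|}_Q$, where $W\in\calA_\pp$ and the reducing matrix $\mathcal W_Q$ is such that $|\mathcal W_Q\vu|$ is comparable to $\|\chi_QW\vu\|_\pp/\|\chi_Q\|_\pp$. The function $w=|W\vu|$ satisfies $w(x)\leq k(x,z)w(z)$, and $w\leq2\avg w_Q$ on at least half of $Q$. Thus $w\chi_Q\leq4\avg w_QA_Q\chi_Q$, and \eqref{eq:twice} gives $|\mathcal W_Q\vu|\lesssim_d[W]\avg{|W\vu|}_Q$. By Fubini's theorem, $M'\vf\lesssim_d[W]\,M(M_W\vf)$, where $M$ is the Hardy-Littlewood maximal operator. Theorem~\ref{thm:A} and \cite{CFN03} bound the right-hand side.
\end{remark}

\begin{remark}\label{rem:kernel}
The definition displayed in \cite{NP25} mentions only the smoothness of $K$ in its first variable. We have used the standard two-sided definition of \cite{NPTV17}, on which the proof in \cite{NP25} also relies. The size estimate then follows from the other assumptions, by testing $T$ on two balls of radius $|x-y|/10$ around $x$ and $y$.

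Smoothness in the second variable cannot simply be dropped, even for $W=1$. On $\R$, take $\widehat\psi\in C_c^\infty(1,2)$ equal to $1$ near $\frac32$, put $\xi_j:=\frac32\cdot2^{-j}$, and let
\[
K(x,y):=\sum_{j\geq1}2^{-j}\psi(2^{-j}(x-y))e^{-2\pi i(j-\xi_j)y}.
\]
Then $|\partial_xK(x,y)|\leq C|x-y|^{-2}$, and the operator is bounded on $L^2$ by Plancherel's theorem. If $\widehat\phi$ is supported close enough to $0$, it maps $\phi(x)\sum_{j=1}^Ne^{2\pi ijx}$ to $\phi(x)\sum_{j=1}^Ne^{2\pi i\xi_jx}$. The $L^q$ means of these two trigonometric sums are comparable to $N^{1-1/q}$ and $N^{1/2}$, respectively. Dilating $\phi$ shows that the operator is unbounded on $L^q$ for $1<q<2$.
\end{remark}

\end{document}
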